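# A Classification of the Stable Type of Finite Postnikov Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martino and Priddy classified the spaces $BG$, for $G$ finite, up to stable equivalence at a prime $p$. We extend their theorem to all connected spaces with finite fundamental group and finitely many nonzero homotopy groups, each finitely generated. The $p$-complete stable type determines, and is determined by, the permutation characters of the sets of homotopy classes of maps from $p$-finite spaces. If the fundamental groups are $p$-groups, two such spaces are stably equivalent at $p$ only when their $p$-completions are homotopy equivalent.

## 0. Introduction and statement of main results

Fix a prime $p$. By a *piece* we mean a connected space with finite fundamental group whose higher homotopy groups are finitely generated (over $\mathbf Z$ or over $\mathbf Z_p$) and vanish in large degrees. We determine when two pieces are *stably equivalent at $p$*, that is, have equivalent $p$-completed suspension spectra.

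The aspherical pieces are the classifying spaces of finite groups. Nishida [N] showed that the stable type of $BG$ determines the Sylow $p$-subgroup of $G$. Martino and Priddy [MP1, MP2] found a complete invariant: the $\operatorname{Out}(Q)$-modules $\mathbf F_p\operatorname{Rep}(Q,G)$, for all finite $p$-groups $Q$. Their proof was corrected in [MP3], and they considered compact Lie groups in [MP4]. Ragnarsson [R] gave a finer classification which retains the map from the Sylow subgroup. All of this work concerns classifying spaces of groups. Here we allow higher homotopy groups, finite or infinite, with arbitrary actions and $k$-invariants.

**Definition 0.1.** A space is *$p$-finite* if it has finitely many components, each with finitely many nonzero homotopy groups, all finite $p$-groups. A *test space* is a connected $p$-finite space. A *collapse* is a map of test spaces which is onto on $\pi_1$ and kills a nontrivial element of some homotopy group.

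Write $\operatorname{Rep}(Q,X)$ for the set of unbased homotopy classes of maps $Q\to X$, and $\operatorname{Out}(Q)$ for the group of classes of self-equivalences of $Q$. For a test space $Q$, let $\operatorname{Inj}(Q,X)\subset\operatorname{Rep}(Q,X)$ consist of the classes which factor through no collapse.

For a test space and a piece these sets are finite. For classifying spaces of finite groups they have their usual meaning.

**Theorem 0.2 (Classification).** *Let $X_1,X_2$ be pieces. The following conditions are equivalent.*

1. *$X_1$ and $X_2$ are stably equivalent at $p$.*
2. *$\mathbf F_p\operatorname{Rep}(Q,X_1)\cong\mathbf F_p\operatorname{Rep}(Q,X_2)$ as $\operatorname{Out}(Q)$-modules, for all test spaces $Q$.*
3. *$\mathbf F_p\operatorname{Inj}(Q,X_1)\cong\mathbf F_p\operatorname{Inj}(Q,X_2)$ as $\operatorname{Out}(Q)$-modules, for all test spaces $Q$.*
4. *For all test spaces $Q$, each $\alpha\in\operatorname{Out}(Q)$ has equally many fixed points on $\operatorname{Rep}(Q,X_1)$ and $\operatorname{Rep}(Q,X_2)$.*
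5. *For all test spaces $Q$, each $\alpha\in\operatorname{Out}(Q)$ of order prime to $p$ has equally many fixed points on $\operatorname{Inj}(Q,X_1)$ and $\operatorname{Inj}(Q,X_2)$.*

Since $\operatorname{Rep}(Q,BG)=\operatorname{Rep}(\pi_1Q,G)$, and $\operatorname{Inj}(Q,BG)$ is empty unless $Q$ is aspherical, the case $X_i=BG_i$ contains the Martino–Priddy theorem.

Neither the finiteness of $\pi_1$ nor the vanishing of the high homotopy groups can be dropped. Indeed $S^1$ and $S^2$ receive no essential map from a test space, so (2) does not distinguish them from a point. For $S^2$ this follows from Miller's theorem [Mi] by induction over the Postnikov tower of the source.

The *Sylow space* of a piece $X$ is the $p$-completion of the covering belonging to a Sylow $p$-subgroup of $\pi_1X$ (compare [PS]). Nishida's theorem extends as follows.

**Theorem 0.3.** *Pieces which are stably equivalent at $p$ have homotopy equivalent Sylow spaces. In particular, two pieces whose fundamental groups are $p$-groups are stably equivalent at $p$ if and only if their $p$-completions are homotopy equivalent.*

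Thus the suspension spectrum of a simply connected piece determines all its $p$-adic homotopy groups and $k$-invariants.

Suppose the Sylow $p$-subgroup of $\pi_1X$ is normal. The deck transformations then define a finite $p'$-subgroup $W_X\le\operatorname{Out}(S)$, where $S$ is the Sylow space. As in [MP1], two finite subgroups are *pointwise conjugate* if they meet each conjugacy class in equally many elements.

**Theorem 0.4.** *Let $X_1,X_2$ be pieces whose fundamental groups have normal Sylow $p$-subgroups. They are stably equivalent at $p$ if and only if they have a common Sylow space $S$ and $W_{X_1},W_{X_2}$ are pointwise conjugate in $\operatorname{Out}(S)$.*

A finite group is *cyclic mod $p$* if it has a normal Sylow $p$-subgroup with cyclic quotient. We call a piece cyclic mod $p$ if its fundamental group is. Let $\mathcal G$ be the Grothendieck group, under wedge sum, of connective spectra whose homotopy groups are finitely generated $\mathbf Z_p$-modules.

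**Theorem 0.5.** *In $\mathcal G\otimes\mathbf Q$, the stable type of any piece is a unique linear combination of stable types of cyclic mod $p$ pieces.*

Section 1 proves Theorem 0.2 except for (5)⇒(1). The usual passage from all maps to injective ones is an induction on order, using unique factorization through the image. That is unavailable here, and we replace it by a Lefschetz number computation. Section 2 treats normal Sylow subgroups. Section 3 treats cyclic mod $p$ pieces and completes the classification. Section 4 proves the form of the Segal conjecture that we use as a tool.

Limits and colimits of spaces and spectra are homotopy limits and colimits. Homology has coefficients in $\mathbf F_p$ unless others are shown. We write $\mathbb S[X]=(\Sigma^\infty X_+)^\wedge_p$ and $\{X,Y\}=[\mathbb S[X],\mathbb S[Y]]$. The added base point does not affect stable equivalence, by Lemma 3.1. A homology isomorphism of bounded below $p$-complete spectra is an equivalence.

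## 1. Classification theorem

Let $X$ be a piece with fundamental group $G$, and let $Q$ be a test space. For $i>0$ the twisted cohomology $H^i(Q;M)$ is killed by a power of $p$. It is finite if $M$ is finitely generated over $\mathbf Z$ or $\mathbf Z_p$. Induction over the Postnikov tower of $X$ therefore shows that

$$\pi_0\text{ and all fundamental groups of }\operatorname{Map}(Q,X)\text{ are finite.}\tag{1.1}$$

Let $X\to\hat X$ be the fibrewise $p$-completion over $BG$ [BK]. The fibrewise rationalization $\hat X_{\mathbf Q}\to BG$ has a section, unique up to homotopy, because $G$ is finite. Put $\check X=BG\times_{\hat X_{\mathbf Q}}\hat X$. The fibres of the maps

$$X\longrightarrow\hat X\longleftarrow\check X$$

are connected simple spaces whose homotopy groups are $\mathbf Z[1/p]$-modules. So both maps are homology isomorphisms, and by obstruction theory both induce bijections on $\operatorname{Rep}(Q,-)$. *From now on we replace every piece $X$ by $\hat X$.* The Sylow space is then an actual covering of $X$.

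The group $\pi_1\check X$ has a normal subgroup $(\mathbf Z/p^\infty)^r$ with quotient $G$. Each higher homotopy group of $\check X$ is the sum of a finite $p$-group and finitely many copies of $\mathbf Z/p^\infty$, and almost all vanish. These groups are countable, locally finite, and satisfy the descending chain condition.

Call a map of connected spaces *monic* if it is injective on all homotopy groups.

**Lemma 1.1.** (a) *A class $Q\to X$ lies in $\operatorname{Inj}(Q,X)$ if and only if its lift to $\check X$ is monic.*

(b) *$\check X$ is the colimit of a sequence of monic maps $T_1\to T_2\to\cdots$ of pieces with finite homotopy groups.*

*Proof.* Let $K$ be a connected complex with finite skeleta. We claim that any map $K\to\check X$ factors as $K\to T\to\check X$, where $T$ has finite homotopy groups, the first map is onto on $\pi_1$, and the second is monic.

We construct the Postnikov sections of $T$. Let $P_1T$ be the classifying space of the image of $\pi_1K$, which is finite. Given $K\to P_{i-1}T\to P_{i-1}\check X$, pull $P_i\check X$ back to $P_{i-1}T$. This fibration, with its given section over $K$, is classified by an element of $H^{i+1}(P_{i-1}T,K;\pi_i\check X)$. Spaces with finite homotopy groups have models with finite skeleta, and $\pi_i\check X$ is a filtered union of finite submodules. So the element comes from a finite submodule. The corresponding fibration is $P_iT$, and it comes with the required maps. This proves the claim.

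If the lift of a class is not monic, the claim with $K=Q$ factors it through a collapse. Conversely, if a class factors through a collapse, then so does its lift, which is therefore not monic. This gives (a). For (b), enumerate the elements of the homotopy groups of $\check X$ and apply the claim successively to spaces $T_k\vee S^i$. ∎

In particular, composing with a covering of pieces neither creates nor destroys membership in $\operatorname{Inj}$.

The next result is proved in §4.

**Theorem 1.2.** *For a test space $Q$ and a piece $X$, the $\mathbf Z_p$-module $\{Q,X\}$ is free on the maps $f\circ\operatorname{tr}_q$. Here $(q,f)$ runs over the isomorphism classes of pairs consisting of a connected covering $q:Q'\to Q$ and a class $f\in\operatorname{Rep}(Q',X)$.*

**Proposition 1.3.** *There are additive functors $\Phi_Q,\Psi_Q$ from $p$-complete spectra to $\mathbf Z_p\operatorname{Out}(Q)$-modules such that, for every piece $X$,*

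$$\Phi_Q(\mathbb S[X])\cong\mathbf Z_p\operatorname{Rep}(Q,X),\qquad\Psi_Q(\mathbb S[X])\cong\mathbf Z_p\operatorname{Inj}(Q,X).$$

*Proof.* Let $\Phi_Q(E)$ be the quotient of $[\mathbb S[Q],E]$ by the images of $\operatorname{tr}_q^*$, for all connected coverings $q$ of degree greater than one. Let $\Psi_Q(E)$ be the further quotient by the images of $u^*$, for all collapses $u:Q\to R$.

Take $E=\mathbb S[X]$. By Theorem 1.2 and transitivity of the transfer, the first quotient removes exactly the basis elements $(q,f)$ with $\deg q>1$. A collapse is onto on $\pi_1$, so it pulls a connected covering back to a connected covering of the same degree. Hence the second quotient removes, in addition, exactly the classes that factor through a collapse. ∎

Thus (1) implies (2) and (3).

The dimension of the invariants of a subgroup in a permutation module is its number of orbits. By Burnside's lemma and induction on order, the orbit numbers of cyclic subgroups determine the fixed point numbers of elements. So (2) implies (4), and (3) implies (5).

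Let $\rho_X(Q,\alpha)$ and $\iota_X(Q,\alpha)$ be the numbers of fixed points of $\alpha$ on $\operatorname{Rep}(Q,X)$ and $\operatorname{Inj}(Q,X)$. The following homotopical version of Lovász's counting argument [Lo] shows that (4) implies (5).

**Proposition 1.4.** *If $\rho_{X_1}=\rho_{X_2}$, then $\iota_{X_1}=\iota_{X_2}$.*

*Proof.* Fix $Q$ and $\alpha$. By (1.1) there is a finite family of collapses $u_i:Q\to R_i$, $i\in I$, such that every class $Q\to X_1$ or $Q\to X_2$ outside $\operatorname{Inj}$ factors through one of them. Replace each $u_i$ by the family $u_i\alpha^j$, with $j$ running modulo the order of $\alpha$. We then have a permutation $\tau$ of $I$ with $R_{\tau i}=R_i$, and we may choose homotopies $u_{\tau i}\simeq u_i\alpha$.

For any space $Y$, consider the map

$$L=\coprod_{i\in I}\operatorname{Map}(R_i,Y)\longrightarrow M=\operatorname{Map}(Q,Y).$$

Let $L_m$ be the $m$-fold fibre power of $L$ over $M$, with $L_0=M$. The permutation $\tau$, the map $\alpha^*$ and the chosen homotopies form a self-equivalence of the arrow $L\to M$. It induces permutations $\beta_m$ of $\pi_0L_m$. These are natural in $Y$, and commute with the projections and with the action of $\Sigma_m$. We claim that for $Y=X_1$ or $X_2$,

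$$\iota_Y(Q,\alpha)=\sum_{m\ge0}\frac{(-1)^m}{m!}\sum_{\sigma\in\Sigma_m}\operatorname{sgn}(\sigma)\,\bigl|(\pi_0L_m)^{\sigma\beta_m}\bigr|,\tag{1.2}$$

where the inner sum vanishes for large $m$.

Put $D_m=\mathbf Q[\pi_0L_m]\otimes_{\Sigma_m}\operatorname{sgn}$. The alternating sum of the projections makes $D_*$ a chain complex. For $f\in\pi_0M$, let $V_f$ be the set of components of the fibre of $L\to M$ over $f$. It is finite by (1.1). The part of $\pi_0L_m$ over $f$ is $V_f^m/\pi_1(M,f)$, so

$$D_*=\bigoplus_{f\in\pi_0M}\bigl(\Lambda^*\mathbf Q[V_f]\bigr)_{\pi_1(M,f)}.$$

Here $\Lambda^*\mathbf Q[V_f]$ is the augmented chain complex of the simplex with vertex set $V_f$. It is exact if $V_f$ is nonempty, and is $\mathbf Q$ in degree zero otherwise. Taking coinvariants of a finite group is exact over $\mathbf Q$. Hence $D_*$ is finite dimensional, and its homology is $\mathbf Q\operatorname{Inj}(Q,Y)$ in degree zero. The Hopf trace formula for $\beta_*$ gives (1.2).

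It remains to express the right side of (1.2) through $\rho_Y$. We have

$$L_m=\coprod_{\mathbf i\in I^m}\operatorname{Map}(R_{\mathbf i},Y),\qquad R_{\mathbf i}=R_{i_1}\sqcup_Q\cdots\sqcup_QR_{i_m},$$

with $R_\emptyset=Q$. By van Kampen's theorem, $\pi_1R_{\mathbf i}$ is a quotient of $\pi_1Q$. The universal cover of $R_{\mathbf i}$ is thus obtained by gluing test spaces along a test space. Its reduced integral homology groups are finite $p$-groups by Mayer–Vietoris, and so are its homotopy groups by Serre's theorem. Choose $n\ge1$ so that $X_1$ and $X_2$ have no homotopy above degree $n$. Then $P_nR_{\mathbf i}$ is a test space with the same maps to $X_1$ and $X_2$ as $R_{\mathbf i}$.

The map $\sigma\beta_m$ permutes the indices $\mathbf i$ independently of $Y$. On a summand that it preserves, Yoneda's lemma shows that it is induced by a self-equivalence $\gamma_{\mathbf i}$ of $R_{\mathbf i}$, also independent of $Y$. So its number of fixed points is $\sum\rho_Y(P_nR_{\mathbf i},P_n\gamma_{\mathbf i})$, summed over the preserved indices. Every term of (1.2) is therefore the same for $X_1$ and $X_2$. ∎

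## 2. Pieces with normal Sylow $p$-subgroups

Let $S,S'$ be pieces whose fundamental groups are $p$-groups. They are $p$-complete by the fibre lemma [BK, II.5.1], so they are the completions of $\check S,\check S'$. Call a map $S\to S'$ an *embedding* if it is the completion of a monic map $\check S\to\check S'$. Embeddings compose. By the descending chain condition, a monic self-map of $\check S$ is an equivalence. Hence *if there are embeddings in both directions between $S$ and $S'$, both are equivalences.*

For $d\in\operatorname{Out}(S')$ put

$$\nu_d(Q,\alpha)=\bigl|\{f\in\operatorname{Inj}(Q,S'):f\alpha=df\}\bigr|.$$

This depends only on the conjugacy class of $d$.

Let $X$ be a piece whose fundamental group has a normal Sylow $p$-subgroup, and let $S$ be its Sylow space. Covering space theory gives $\operatorname{Inj}(Q,X)=W_X\backslash\operatorname{Inj}(Q,S)$. Counting the orbits fixed by $\alpha$, we obtain

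$$\iota_X=\frac1{|W_X|}\sum_{w\in W_X}\nu_w.\tag{2.1}$$

The next lemma lets test spaces detect pieces with infinite homotopy groups.

**Lemma 2.1.** *Let $X,S$ be as above and $c\in W_X$. There are test spaces $Q_k$ and elements $c_k\in\operatorname{Out}(Q_k)$ of order prime to $p$ with the following properties.*

(a) *$\nu_c(Q_k,c_k)>0$ for all $k$.*

(b) *For any $S'$ and $d\in\operatorname{Out}(S')$, either $\nu_d(Q_k,c_k)=0$ for all large $k$, or there is an embedding $f:S\to S'$ with $fc\simeq df$.*

*Proof.* Write $\check X=\operatorname{colim}T_k$ as in Lemma 1.1. After discarding finitely many terms, each $\pi_1T_k\to\pi_1X$ is onto. Then $Q_k=T_k\times_XS$ is a test space, and $\operatorname{colim}Q_k=\check S$. A deck transformation representing $c$ induces compatible deck transformations $c_k$ of the $Q_k$, of order prime to $p$. The projection $Q_k\to S$ proves (a).

The finite sets counted by $\nu_d(Q_k,c_k)$ form an inverse system. If one is empty, so are all later ones. Otherwise there is a compatible family $f_k$. The lifts of the $f_k$ to $\check S'$ are compatible and monic, so they extend to a monic map $\check S\to\check S'$. Let $f$ be its completion. We have

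$$[S,S']=[\check S,S']=\lim\nolimits_k[Q_k,S'],$$

since the relevant $\lim^1$ terms vanish by (1.1). As $fc$ and $df$ agree on every $Q_k$, they are homotopic. ∎

*Proof of Theorem 0.3.* Let $S_i$ be the Sylow space of $X_i$. Every map from a test space to $X_i$ lifts to $S_i$. By (1)⇒(3), $\operatorname{Inj}(Q,S_1)$ is therefore nonempty exactly when $\operatorname{Inj}(Q,S_2)$ is. Lemma 2.1, with $X=S_1$, $S'=S_2$, $c=1$ and $d=1$, gives an embedding $S_1\to S_2$. By symmetry there is one in the other direction, so $S_1\simeq S_2$. The converse in the last assertion holds because $p$-completion of these pieces is a homology isomorphism. ∎

*Proof of Theorem 0.4.* If the two groups are pointwise conjugate, then $\iota_{X_1}=\iota_{X_2}$ by (2.1), and we apply (5)⇒(1). The proof of that implication in §3 does not use Theorem 0.4.

Conversely, suppose the pieces are stably equivalent. Identify their Sylow spaces by Theorem 0.3. For $c\in W_{X_1}\cup W_{X_2}$, evaluate (2.1) at $(Q_k,c_k)$ with $k$ large. By Lemma 2.1, only the elements $w$ in the conjugacy class $(c)$ contribute, and they all contribute the same positive number. Thus

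$$\frac{|W_{X_1}\cap(c)|}{|W_{X_1}|}=\frac{|W_{X_2}\cap(c)|}{|W_{X_2}|}.$$

Taking $c=1$ shows that the denominators agree, so the numerators agree for all $c$. ∎

**Example 2.2.** We adapt [MP1, Example 2.1]. Let $l\ne p$ be an odd prime, and let $H_1,H_2$ be the two groups of order $l^3$ and exponent $l$. Their regular representations on $A=\mathbf Z^{l^3}$ are pointwise conjugate, as all nonidentity elements have the same cycle type. For every $n\ge2$, the Borel constructions $K(A,n)_{hH_1}$ and $K(A,n)_{hH_2}$ are therefore stably equivalent at $p$. Their fundamental groups act faithfully on $\pi_n$ and are not isomorphic.

## 3. Cyclic mod $p$ pieces

We begin with a standard cancellation property.

**Lemma 3.1.** *Spectra $E,E'$ with the same class in $\mathcal G\otimes\mathbf Q$ are equivalent.*

*Proof.* There is an equivalence $E^{\vee r}\vee F\simeq E'^{\vee r}\vee F$ with $r\ge1$. Consider the homotopy category of spectra with finitely many nonzero homotopy groups, each finitely generated over $\mathbf Z_p$. Its morphism groups are finitely generated $\mathbf Z_p$-modules and its idempotents split, so the Krull–Schmidt theorem holds in it. Hence $P_nE\simeq P_nE'$ for all $n$.

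The equivalences form a nonempty closed subset of the compact group $[P_nE,P_nE']$. So they can be chosen compatibly in $n$, and a compatible family lifts to an equivalence $E\to E'$. ∎

By this lemma and Proposition 1.3, *any linear relation among the classes $[\mathbb S[X]]$ in $\mathcal G\otimes\mathbf Q$ also holds among the functions $\iota_X$.* Indeed, after clearing denominators and moving negative terms, the relation is an equivalence of wedges. We apply $\Psi_Q$ to it and take traces.

Next we extend the formula of Minami and Webb, quoted in [MP1], to pieces.

**Lemma 3.2.** *The class of a piece $X$ in $\mathcal G\otimes\mathbf Q$ is a linear combination of the classes of its cyclic mod $p$ coverings.*

*Proof.* Let $G=\pi_1X$. For a finite $G$-set $\Omega$ put $X_\Omega=\tilde X\times_G\Omega$, so that $H_*(X_\Omega)=H_*(X;\mathbf F_p\Omega)$.

Every $G$-homomorphism $\mathbf F_p\Omega\to\mathbf F_p\Omega'$ is a sum of the correspondences defined by orbits $O\subset\Omega\times\Omega'$. The effect of such a correspondence on homology is realized by the transfer $\mathbb S[X_\Omega]\to\mathbb S[X_O]$ followed by the projection to $\mathbb S[X_{\Omega'}]$. So $\mathbf F_p\Omega\cong\mathbf F_p\Omega'$ implies $\mathbb S[X_\Omega]\simeq\mathbb S[X_{\Omega'}]$.

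Conlon's theorem [Co] states that $\mathbf F_p\Omega\cong\mathbf F_p\Omega'$ whenever $|\Omega^H|=|\Omega'^H|$ for all cyclic mod $p$ subgroups $H$. The matrix $|(G/K)^H|$, indexed by the conjugacy classes of such subgroups, is triangular with nonzero diagonal. Some rational combination of these $G/K$ therefore has exactly one fixed point under every such $H$. Clear denominators, move negative terms, and apply the previous paragraph. ∎

**Proposition 3.3.** *Let $U_1,\dots,U_r$ be cyclic mod $p$ pieces, no two stably equivalent at $p$. The functions $\iota_{U_j}$, restricted to pairs $(Q,\alpha)$ with $\alpha$ of order prime to $p$, are linearly independent over $\mathbf Q$.*

*Proof.* For cyclic mod $p$ pieces $U,V$ with Sylow spaces $S_U,S_V$, write $U\preceq V$ if there is an embedding $f:S_U\to S_V$ with $fW_U\subset W_Vf$. This relation is reflexive and transitive.

Suppose $U\preceq V\preceq U$. Then $f$ is an equivalence, and comparison of orders gives $fW_Uf^{-1}=W_V$. The composite

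$$\mathbb S[U]\xrightarrow{\operatorname{tr}}\mathbb S[S_U]\xrightarrow{f}\mathbb S[S_V]\longrightarrow\mathbb S[V]$$

induces isomorphisms $H_*U\cong(H_*S_U)^{W_U}\cong(H_*S_V)^{W_V}\cong H_*V$, so it is an equivalence. Thus $\preceq$ is a partial order on the $U_j$.

Suppose $\sum a_j\iota_{U_j}=0$ is a nontrivial relation. Discard the terms with $a_j=0$, and renumber so that $U_1$ is maximal. Apply Lemma 2.1 to a generator $c$ of $W_{U_1}$. For $j\ne1$ and $d\in W_{U_j}$, an embedding with $fc\simeq df$ would give $U_1\preceq U_j$, so there is none. By (2.1), $\iota_{U_j}(Q_k,c_k)=0$ for $j\ne1$ and large $k$, whereas $\iota_{U_1}(Q_k,c_k)>0$. Hence $a_1=0$, a contradiction. ∎

Lemma 3.2 and Proposition 3.3 prove Theorem 0.5.

*End of the proof of Theorem 0.2.* Assume (5). By Lemma 3.2,

$$[\mathbb S[X_1]]-[\mathbb S[X_2]]=\sum a_j[\mathbb S[U_j]],$$

where the $U_j$ are cyclic mod $p$ and pairwise stably inequivalent. Then $\sum a_j\iota_{U_j}=\iota_{X_1}-\iota_{X_2}$ vanishes on elements of order prime to $p$. All $a_j$ are zero by Proposition 3.3, and Lemma 3.1 gives (1). ∎

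## 4. Stable maps into a piece

It remains to prove Theorem 1.2. For classifying spaces of groups it follows from Carlsson's theorem [Ca] by Lewis, May and McClure [LMM]. For $X$ a point it contains Lee's theorem on the stable cohomotopy of Eilenberg–Mac Lane spaces; see [Y, Su]. For another recent extension of the Segal conjecture see [Nk]. We make no claim of priority for Theorem 1.2, and give a proof to keep the note self-contained.

Besides standard equivariant stable homotopy theory [LMS], we use two results.

* **Eilenberg–Moore convergence** [D]. Let $F\to A\to B$ be a fibration with $B$ connected and $\pi_1B$ acting nilpotently on each $H_iF$. Then the mod $p$ Eilenberg–Moore spectral sequence converges strongly. In particular, $H\mathbf F_p\wedge F_+\simeq\operatorname{Tot}\bigl(H\mathbf F_p\wedge(A\times B^\bullet)_+\bigr)$.
* **The Tate diagonal** [LR, Theorem 5.13], [NS, Theorem III.1.7]. Let $C=\mathbf Z/p$ permute the factors of $Y^p$. The diagonal induces an equivalence $\mathbb S[Y]\to\mathbb S[Y^p]^{tC}$.

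Here $E^{tC}$ is the cofibre of the norm $E_{hC}\to E^{hC}$. For bounded below $E$ it is $p$-complete, and is unchanged by completing $E$ [NS, Lemma I.2.9].

Since $H\mathbf F_p$ and $BC$ have finite skeleta, the functors $H\mathbf F_p\wedge-$ and $(-)_{hC}$ commute with limits of towers of connective spectra. Hence so does $(-)^{tC}$. Also, $p$-finite spaces are closed under finite limits and under limits indexed by $p$-finite spaces, since only a finite skeleton of the indexing space matters.

**Lemma 4.1.** *For maps $A\to B\leftarrow A'$ of $p$-finite spaces,*

$$\mathbb S[A\times_BA']\xrightarrow{\ \simeq\ }\operatorname{Tot}\mathbb S[A\times B^\bullet\times A'].$$

*If $B$ is connected, all the partial totalizations are connective.*

*Proof.* Let $B$ be connected. The fibre of $\operatorname{Tot}_s\to\operatorname{Tot}_{s-1}$ is the completion of $\Sigma^{-s}\Sigma^\infty(A\times A')_+\wedge B^{\wedge s}$, which is connective. The same estimate shows that, in a given range of degrees, we may replace $A'$ by a finite skeleton. Both sides preserve finite colimits in $A'$, so we may take $A'$ to be a point. A finite $p$-group acts nilpotently on mod $p$ homology. The map is thus a homology isomorphism by [D], and hence an equivalence.

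For general $B$, additivity lets us assume that $A'$ maps into one component $B_0$. Let $A_0\subset A$ be its preimage. The assertion holds whenever one of the two maps is a projection $B\times Y\to B$, by an extra codegeneracy. It then also holds for the summand $B_0\times Y\to B$.

Now totalize $\mathbb S[A\times B^s\times(B_0\times B_0^t\times A')]$ in both orders. Totalizing in $t$ gives $\mathbb S[A\times B^s\times A']$, and totalizing in $s$ gives $\mathbb S[A_0\times B_0^t\times A']$. These identifications respect the maps from $\mathbb S[A\times_BA']$, so the connected case applies. ∎

**Proposition 4.2.** *Let $Z$ be a $p$-finite space with an action of $K=K(\mathbf Z/p,m)$. The natural map*

$$\theta_Z:\mathbb S[Z^{hK}]\longrightarrow\begin{cases}\mathbb S[Z]^{tC}&(m=0),\\ \mathbb S[Z]^{hK}&(m\ge1)\end{cases}$$

*is an equivalence.*

*Proof.* Call $Z$ *good* if $\theta_Z$ is an equivalence. Both sides take finite disjoint unions to wedges, so an invariant union of components of a good space is good.

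*Reduction to coinduced spaces.* Let $\mathcal C_0$ consist of the $K$-spaces $\operatorname{Map}(K,Y)$ with $Y$ $p$-finite. Let $\mathcal C_{j+1}$ consist of the pullbacks of diagrams of $K$-spaces in $\mathcal C_j$. These classes increase and are closed under finite products. Every $Z$ lies in one of them. Indeed, $Z\simeq\operatorname{Map}(J,Z)$ for a sufficiently highly connected finite free $K$-complex $J$, and each cell of $J$ contributes one pullback.

Suppose all spaces in $\mathcal C_j$ are good, and let $Z=A\times_BA'$ with $A,B,A'\in\mathcal C_j$. Decompose $Z$ according to the orbits of $K$ on $\pi_0B$. A nontrivial orbit can occur only if $m=0$. The part of $Z$ over it is induced from the trivial group, and both sides of $\theta$ vanish on it.

Over an invariant component $B_0$, with preimages $A_0,A_0'$, all the spaces $A_0\times B_0^s\times A_0'$ are good. Apply Lemma 4.1 to $A_0\to B_0\leftarrow A_0'$ and to its diagram of homotopy fixed points. It shows that $\theta$ for $A_0\times_{B_0}A_0'$ is a totalization of equivalences. For $m=0$ this uses the connectivity assertion, to commute $(-)^{tC}$ with $\operatorname{Tot}$. Hence $Z$ is good.

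*Coinduced spaces.* Let $Z=\operatorname{Map}(K,Y)$ and $E=\mathbb S[Y]$. For $m=0$, $\theta_Z$ is the Tate diagonal. For $m\ge1$, consider the equivariant map $\kappa:\mathbb S[Z]\to F(K_+,E)$. The composite $\kappa^{hK}\theta_Z$ is the identity of $E$, so it suffices to show that $\kappa^{hK}$ is an equivalence.

If $m\ge2$, then $\kappa$ is the map $\theta_Y$ for the trivial action of $K(\mathbf Z/p,m-1)$. By induction only the case $m=1$, $K=BC$, remains.

The norm for $*\to BK$ [NS, §I.1] gives a $K$-equivariant cofibre sequence

$$K_+\wedge E\longrightarrow F(K_+,E)\longrightarrow E^{tC}.$$

By the case $m=0$, the composite of $\kappa$ with the second map is an equivalence. So the cofibre of $\kappa$ is $K_+\wedge E$, and we must show that $(K_+\wedge E)^{hK}=0$. This spectrum is $p$-complete. Reducing mod $p$ and using the Postnikov tower of $E/p$, we may replace $E$ by $H\mathbf F_p$. By the cobar spectral sequence it is then enough to show that $\operatorname{Ext}_\Gamma(\mathbf F_p,\Gamma)=0$, where $\Gamma=H_*(K)$.

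The algebra $\Gamma$ is an infinite tensor product of truncated polynomial algebras on generators of positive degree. Let $\Gamma_j$ be the product of the first $j$ factors. It is self-injective, and $\Gamma$ is free over it. So $\operatorname{Ext}_{\Gamma_j}(\mathbf F_p,\Gamma)$ is just the $\Gamma_j$-socle of $\Gamma$, which lies in degrees at least $j$. The Milnor sequence for $\mathbf F_p=\operatorname{colim}\Gamma\otimes_{\Gamma_j}\mathbf F_p$ gives the required vanishing. ∎

A simply connected test space $B$ is built by finitely many fibrations with fibres $K(\mathbf Z/p,m+1)$, $m\ge1$. A limit over the total space of a fibration can be computed first over the fibres and then over the base. Proposition 4.2 therefore gives, for $p$-finite $X$,

$$\mathbb S[\operatorname{Map}(B,X)]\simeq F(B_+,\mathbb S[X]).\tag{4.1}$$

Let $P$ be a finite $p$-group. Call a $P$-space $Z$ *cofree* if $Z^H\to Z^{hH}$ is an equivalence for all $H\le P$. The induction in the next proof is modelled on the cyclic case in [BBLR].

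**Proposition 4.3.** *Let $Z$ be cofree with $p$-finite underlying space, and let $E=\Sigma_P^\infty Z_+$ be its genuine equivariant suspension spectrum. Then $E^P\to E^{hP}$ is an equivalence after $p$-completion.*

*Proof.* For $P=C$, the map has the same fibre as $\Sigma^\infty Z^C_+\to E^{tC}$, whose completion is $\theta_Z$.

In general, choose a central subgroup $C\le P$ of order $p$, and let $\mathcal F$ be the family of subgroups not containing $C$. Isotropy separation and the Adams isomorphism [LMS, II.7, II.9] give a cofibre sequence of $P/C$-spectra

$$\Sigma^\infty_{P/C}V_+\longrightarrow E^C\longrightarrow\Sigma^\infty_{P/C}Z^C_+,\qquad V=(E\mathcal F\times Z)/C.$$

The underlying spaces $V\simeq Z_{hC}$ and $Z^C\simeq Z^{hC}$ are $p$-finite, and $Z^C$ is cofree.

We check that $V$ is cofree. Let $C\le H\le P$ and $B=E\mathcal F/C$. Then $B^{H/C}$ is a disjoint union of copies of $BC$, one for each complement $L$ of $C$ in $H$. Covering space theory identifies it with $B^{hH/C}$, the space of sections of $BH\to B(H/C)$. Over the component of $L$, the map $V^{H/C}\to V^{hH/C}$ induces $Z^L\to Z^{hL}$ on fibres. So it is an equivalence.

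By induction on $|P|$ and the cofibre sequence, the first map in

$$E^P\longrightarrow(E^C)^{hP/C}\longrightarrow(E^{hC})^{hP/C}=E^{hP}$$

is a $p$-adic equivalence. The second is one by the case $P=C$. ∎

*Proof of Theorem 1.2.* Let $A(Q,X)$ be the free $\mathbf Z_p$-module on the classes of pairs $(q,f)$. We must show that $A(Q,X)\to\{Q,X\}$ is an isomorphism.

*Suppose $X$ is $p$-finite.* Put $P=\pi_1Q$ and $Z=\operatorname{Map}(\tilde Q,X)$. This is a cofree $P$-space with $Z^H=\operatorname{Map}(\tilde Q/H,X)$. By (4.1), Proposition 4.3 and the tom Dieck splitting [LMS, V.11],

$$F(Q_+,\mathbb S[X])\simeq\mathbb S[Z]^{hP}\simeq\bigvee_{(H)}\mathbb S\bigl[\operatorname{Map}(\tilde Q/H,X)_{hN_P(H)/H}\bigr],\tag{4.2}$$

where $H$ runs over the conjugacy classes of subgroups of $P$. On $\pi_0$, the splitting sends a component of $Z^H$ to its transfer from $H$ to $P$. This is the asserted basis.

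*Suppose $\pi_1X$ is a $p$-group.* Let $X^{(j)}$ be the $j$th Postnikov section of the $j$th stage of the Bousfield–Kan $\mathbf F_p$-tower of $X$. These spaces are $p$-finite, since $H_*X$ has finite type. Their limit is $X$, and their homology is pro-isomorphic to $H_*X$ in each degree [BK, III.6]. Hence $\mathbb S[X]=\lim\mathbb S[X^{(j)}]$.

The homotopy groups in (4.2) are finitely generated $\mathbf Z_p$-modules, so $\lim^1$ vanishes and $\{Q,X\}=\lim A(Q,X^{(j)})$. Also $\operatorname{Rep}(Q',X)=\lim\operatorname{Rep}(Q',X^{(j)})$ for every test space $Q'$, because the mapping spaces are $p$-finite. A tower of finite sets with finite limit is pro-isomorphic to its limit. Applying this to the bases gives $\lim A(Q,X^{(j)})=A(Q,X)$.

*In general,* let $s:S\to X$ be the Sylow covering. The map $A(Q,-)\to\{Q,-\}$ commutes with $s$ and with $\operatorname{tr}_s$, where the latter acts on pairs by pulling back the covering. The composite $e=s\circ\operatorname{tr}_s$ multiplies $H_*X$ by $\deg s$, so it acts invertibly on $\{Q,X\}$.

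On $A(Q,X)$, it sends $(q,f)$ to a sum of pairs indexed by the components of $f^*S\to Q'$. Since $\pi_1Q'$ is a $p$-group, the number of one-sheeted components is congruent to $\deg s$ mod $p$. Each of these contributes $(q,f)$, and the other components contribute pairs of larger degree. Thus $e$ is triangular with units on the diagonal, and is invertible on $A(Q,X)$ as well. The comparison map for $X$ is therefore a retract of the one for $S$, which is an isomorphism. ∎

**Remark 4.4.** The proof of Theorem 0.2 uses test spaces with higher homotopy groups. We do not know whether condition (2), imposed only for classifying spaces of finite $p$-groups, already implies (1) for all pieces.

## References

[BBLR] M. Bökstedt, R. Bruner, S. Lunøe-Nielsen and J. Rognes, *On cyclic fixed points of spectra*, Math. Z. **276** (2014).

[BK] A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

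[Ca] G. Carlsson, *Equivariant stable homotopy and Segal's Burnside ring conjecture*, Ann. of Math. **120** (1984).

[Co] S. B. Conlon, *Decompositions induced from the Burnside algebra*, J. Algebra **10** (1968).

[D] W. G. Dwyer, *Strong convergence of the Eilenberg–Moore spectral sequence*, Topology **13** (1974).

[LMM] L. G. Lewis, J. P. May and J. E. McClure, *Classifying $G$-spaces and the Segal conjecture*, CMS Conf. Proc. **2** (1982).

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213, Springer, 1986.

[Lo] L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. **18** (1967).

[LR] S. Lunøe-Nielsen and J. Rognes, *The topological Singer construction*, Doc. Math. **17** (2012).

[MP1] J. Martino and S. Priddy, *A classification of the stable type of $BG$*, Bull. Amer. Math. Soc. **27** (1992), 165–170.

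[MP2] J. Martino and S. Priddy, *Stable homotopy classification of $BG^\wedge_p$*, Topology **34** (1995).

[MP3] J. Martino and S. Priddy, *Correction: Stable homotopy classification of $BG^\wedge_p$*, arXiv:1003.0924.

[MP4] J. Martino and S. Priddy, *A classification of the stable type of $BG^\wedge_p$ for compact Lie groups*, preprint, D. Benson's preprint archive.

[Mi] H. Miller, *The Sullivan conjecture on maps from classifying spaces*, Ann. of Math. **120** (1984).

[Nk] T. Nikolaus, *The generalized Segal conjecture and the coalgebraic Frobenius*, arXiv:2611.33372.

[NS] T. Nikolaus and P. Scholze, *On topological cyclic homology*, Acta Math. **221** (2018).

[N] G. Nishida, *Stable homotopy type of classifying spaces of finite groups*, Algebraic and Topological Theories (1985), 391–404.

[PS] M. Prasma and T. M. Schlank, *Sylow theorems for $\infty$-groups*, arXiv:1602.04494.

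[R] K. Ragnarsson, *Alternative stable homotopy classification of $p$-completed classifying spaces*, arXiv:math/0502577.

[Su] V. Subramanian, *The Segal conjecture for large objects and semiadditive lifts*, arXiv:2610.40209.

[Y] A. Yuan, *The sphere of semiadditive height 1*, Int. Math. Res. Not. (2024).
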